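\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\newcommand{\head}[1]{\par\medskip\noindent\textsl{#1.}\ }

\title{Exact tails and limiting spectrum of sparse random block matrices
in large space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Adjacency and Laplacian block matrices of a random graph with
$N$ vertices and mean degree $Z$, whose edges carry random rank-one projectors
of dimension $d$. For $d\to\infty$ at fixed $Z/d$, their spectral distributions
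are known to tend to the effective medium and Marchenko-Pastur laws.

We determine the eigenvalues which these laws do not describe. For $N=\infty$
the spectral weight near a point $\lambda$ outside the support is
$e^{-dI(\lambda)+o(d)}$, with an explicit function $I$. For
$(\log N)/d\to\beta$ the whole spectrum converges to the union of the support,
the set $\{I\le\beta\}$ and at most one further point. These results cover all
gaps but the lower gap of the Laplacian for $Z<2d$, where the explicit formula
can fail and we locate the outliers by a variational problem on trees. This
gives the sharp threshold for outliers in both ensembles, for every value of
$Z/d$.
\end{abstract}

\section{Introduction}

The subject of this paper is the spectrum of the sparse block ensemble of
Cicuta, Krausser, Milkus and Zaccone \cite{CKMZ}, which models a random network
of springs in $d$ dimensions. Pernici and Cicuta \cite{PC} proved that, when
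first $N\to\infty$ and then $d\to\infty$ with $t=Z/d$ fixed, the moments of the
Adjacency matrix tend to those of the effective medium law \cite{SC}, and the
moments of the Laplacian to those of a Marchenko-Pastur law.
Dembczak-Ko{\l}odziejczyk and Lytova \cite{DL} obtained convergence in
probability when $N$ and $d$ grow together, for a class of isotropic vectors.
Cicuta and Pernici \cite{CP} treated other block distributions and regular
graphs.

These theorems say nothing about a vanishing fraction of the eigenvalues. In
particular they do not give the largest eigenvalue or the spectral gap. We
compute the exact exponential rate at which the weight outside the limiting
support vanishes (Theorem 1), and the limit of the spectrum as a set
(Theorem 2). The lower gap of the Laplacian for $t<2$ is exceptional and is
treated in Theorem 3.

Two difficulties have to be met. First, each edge has weight of order one, so
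neighbouring atypical vertices interact, and a cluster of them could be a
cheaper source of outliers than a single vertex. We show that this does not
happen outside the exceptional gap. Second, one must exclude outliers which are
invisible in every bounded neighbourhood. We do this by removing one edge at a
time.

Sect.~II contains the definitions and the theorems. In Sect.~III we evaluate
the local moments, and in Sect.~IV we prove Theorems 1 and 2. Appendix A lists
the standard estimates that are used. Appendix B proves Theorem 3.

Several ideas used here have a history. Attributing tails to one atypical
vertex is the single defect approximation \cite{BM,SC}. For spring networks,
soft localized modes were related heuristically to the least eigenvalue of a
Wishart matrix in \cite{Pa,BPPS}. For scalar entries, outliers at degrees of
order $\log N$ were located by Alt, Ducatez and Knowles \cite{ADK} and by
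Tikhomirov and Youssef \cite{TY}; there the normalized weight of an edge tends
to zero. The general Gaussian bounds of \cite{BBvH} have errors which, in the
present setting, are small only if $d$ exceeds a higher power of $\log N$. The
Gaussian step of Proposition 4 is a Wishart analogue of a result of Ma\"{\i}da
\cite{Ma}, and Proposition 7 uses IMS localization \cite{CFKS}.

\head{Notation} We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$
for the Hilbert-Schmidt norm. The positive constants $c,C$ do not depend on $d$
or $N$. ``With high probability'' means with probability tending to one. Balls
and neighbourhoods refer to the graph distance.

\section{The sparse block matrices and the regimes of $N$ and $d$}

Fix $t>0$ and put $Z=td$. The graph $\GG$ has $N$ vertices, and each edge is
present independently with probability $Z/N$. The edges carry independent
uniform unit vectors $a_e\in\mathbb R^d$. For $e=\{i,j\}$ let $U_e$ be the
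$Nd\times2$ matrix with columns $\delta_i\otimes a_e$, $\delta_j\otimes a_e$.
The Adjacency matrix $A$ and the Laplacian $L$ are
\begin{equation}\label{M}
M=\sum_{e\in\GG}U_eBU_e^T,\qquad
B=\begin{pmatrix}0&1\\1&0\end{pmatrix}\ (M=A),\qquad
B=\begin{pmatrix}1&-1\\-1&1\end{pmatrix}\ (M=L).
\end{equation}
Let $W_i=\sum_{e\ni i}a_ea_e^T$ and $K_i=(a_e\cdot a_f)_{e,f\ni i}$. Then
$\|M\|\le2\max_i\|W_i\|$.

\subsection{The gaps and the rate function}

The limiting law $\rho$ of \cite{PC} has Stieltjes transform
$m(z)=\int\rho(dx)/(x-z)$, determined by
\begin{equation}\label{zm}
z=z(m):=-\frac1m+\frac t2\Tr B(1+mB)^{-1}.
\end{equation}
By \cite{SiCh}, a real $\lambda\ne0$ lies outside $\supp\rho$ if and only if
$\lambda=z(m)$ for a real $m$ with $z'(m)>0$, and then $m=m(\lambda)$.

Let $\pi_\alpha$ be the Marchenko-Pastur law with edges $(1\pm\sqrt\alpha)^2$
and mass $(1-\alpha)_+$ at zero. Off its support,
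$\sigma_\alpha(w)=\int\pi_\alpha(dx)/(w-x)$ is a root $\kappa$ of
\begin{equation}\label{roots}
w=\frac1\kappa+\frac{\alpha}{1-\kappa}.
\end{equation}
The other root is $\sigma'_\alpha=1/(w\sigma_\alpha)$. Put $\tau(g)=-g$ for
$A$ and $\tau(g)=1/(1+g)$ for $L$, and define
\[
w=w(\lambda)=\lambda/\tau(m(\lambda)),\qquad
\sigma=-m(\lambda)\,\tau(m(\lambda)).
\]
Then \eqref{zm} becomes $\sigma=\sigma_t(w)$. One has $|\lambda|=w\sqrt\sigma$
for $A$ and $\lambda=w(1+\sigma)$ for $L$. Let
$\lambda_\pm=(\sqrt t\pm\sqrt2)^2$. Since $L\ge0$, the condition $z'(m)>0$
leaves the following gaps to be studied.
\begin{itemize}
\item[(I)] The outer gaps, where $0<\sigma<\sigma_e$ and $w>(1+\sqrt t)^2$.
Here $\sigma_e=2/(2+t+\sqrt{t^2+8t})$ for $A$. For $L$ the gap is
$(\lambda_+,\infty)$ and $\sigma_e=1/(1+\sqrt{2t})$.
\item[(II)] The two gaps of $A$ adjacent to zero, for $t<1$. Here
$\sigma>\sigma_e=2/(2+t-\sqrt{t^2+8t})>1$.
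\item[(III)] The gap $(0,\lambda_-)$ of $L$ for $t>2$. Here
$-1<\sigma_e=1/(1-\sqrt{2t})<\sigma<1/(1-t)$.
\item[(IV)] The gap $(0,\lambda_-)$ of $L$ for $t<2$.
\end{itemize}
The value $\sigma_e$ corresponds to the edge of the continuous part of $\rho$.
In (II) and (III) one has $0<w<(1-\sqrt t)^2$. Define
\[
h(\alpha)=\alpha\log\frac\alpha t-\alpha+t,\qquad
J_\alpha(w)=\left|\int_{x_\alpha}^w
\frac{\sqrt{(u+1-\alpha)^2-4u}}{2u}\,du\right|,
\]
where $x_\alpha$ is the edge of $\pi_\alpha$ nearest to $w$. Let
$\alpha_w=(1-\sqrt w)^2$ in (I), (II) and $\alpha_w=(1+\sqrt w)^2$ in (III),
so that $J_{\alpha_w}(w)=0$. In the gaps (I)--(III) the rate function is
\begin{equation}\label{I}
I(\lambda)=S(w(\lambda)),\qquad
S(w)=\min_{\alpha\text{ between }t\text{ and }\alpha_w}
\big[h(\alpha)+J_\alpha(w)\big].
\end{equation}

It is continuous and tends to infinity with $|\lambda|$. It increases strictly
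as $\lambda$ leaves the edge. Indeed $w$ then moves away from the nearest edge
of $\pi_t$. If $w_1$ is nearer to that edge than $w_2$ and $\alpha$ is optimal
for $w_2$, then either $\alpha$ is admissible for $w_1$ and
$J_\alpha(w_1)<J_\alpha(w_2)$, or $h(\alpha_{w_1})<h(\alpha)$. Finally
$(1-\sigma_e)^2>t\sigma_e^2$, so $w_e=1/\sigma_e+t/(1-\sigma_e)$ is outside
$\supp\pi_t$. Hence $I$ has the \emph{positive} limit $S(w_e)$ at the edge.

\subsection{$N=\infty$, $d$ large}

Let $\rho_d$ be the limit for $N\to\infty$ of the mean spectral distribution of
$M$. The theorem of \cite{PC} states that $\rho_d\to\rho$.

\head{Theorem 1} For every compact interval $\Delta$ of positive length
contained in a gap (I), (II) or (III),
\[
\lim_{d\to\infty}\frac1d\log\rho_d(\Delta)=-\min_{\lambda\in\Delta}I(\lambda).
\]

\subsection{$d$ of order $\log N$ or larger}

We now let $N,d\to\infty$ with
\begin{equation}\label{regime}
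\frac{\log N}{d}\to\beta\in[0,\infty),\qquad
\frac{\log N}{(\log d)^2}\to\infty .
\end{equation}
The second condition is automatic for $\beta>0$. Let $t_c=1.2955\ldots$ be the
real root of $t^3-2t^2+4t-4$, and let
\[
\lambda_*=1+\tfrac12\big(t+\sqrt{t^2+4}\big).
\]
Put $\cO=\{0\}$ for $L$. For $A$ put $\cO=\{\lambda_*\}$ if $t>t_c$, and
$\cO=\emptyset$ otherwise.

\head{Theorem 2} Assume \eqref{regime}. For $M=A$ and any $t$, and for $M=L$
and $t\ge2$,
\[
\Spec M\longrightarrow\supp\rho\ \cup\ \cO\ \cup\ \{\lambda:I(\lambda)\le\beta\}
\]
in the Hausdorff distance, in probability. For $M=L$ and $t<2$ the same holds
after $[0,\lambda_-]$ is added to both sides.

\head{Theorem 3} Assume \eqref{regime}, and let $M=L$, $t<2$. For
$\lambda\in(0,\lambda_-)$ with $m(\lambda)\neq-1$ (this omits at most one
point), define $I(\lambda)$ by the variational formula \eqref{var}.
If $I(\lambda)<\beta$, the distance from $\lambda$ to $\Spec L$ tends to zero
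in probability. If $I(\lambda)>\beta$, each compact subset of $(0,\lambda)$ is
free of eigenvalues with high probability. The infimum of $I$ on this gap is
positive and finite.

\head{Remark} Let $\beta_c(t)\in(0,\infty)$ be the infimum of $I$ over all the
gaps. For both ensembles and every $t$, the spectrum converges to
$\supp\rho\cup\cO$ if $\beta<\beta_c$, and does not if $\beta>\beta_c$. For
example, the largest eigenvalue of $L$ tends to $\lambda_+$ exactly when
\[
\beta\le S\big((1+\sqrt{2t})(1+\sqrt{t/2})\big),
\]
and otherwise to the solution $\lambda>\lambda_+$ of $I(\lambda)=\beta$. The
gaps (II) and (III) close completely at $\beta=h(1)=t-1-\log t$.

\section{The moments of the local spectral distributions}

The labels (A1)--(A5) refer to Appendix A. The \emph{Poisson tree} is the
Galton-Watson tree with Poisson$(Z)$ offspring and independent uniform unit
vectors on its edges.

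A vertex is \emph{bounded} if its degree is at most $C_0d$ and
$\|W_i\|\le C_0$. By (A1) and (A2) this fails with probability at most
$e^{-Cd}$, where $C\to\infty$ with $C_0$. We always take $C_0$ so large that
$C$ exceeds by one all the exponents under discussion, including $\beta$.

Let $P_s$ be the moments of $\pi_t$, which are the Narayana polynomials. A unit
vector $a$ is \emph{$k$-typical} for $W$ if $|a^TW^sa-P_s|\le1/k$ for $s\le k$.
A bounded vertex $i$ is \emph{$k$-regular} if
$|d^{-1}\Tr W_i^s-P_s|\le1/(2k)$ for $s\le k$, and each $a_e$, $e\ni i$, is
$k$-typical for $W_i-a_ea_e^T$. By (A1)--(A3), a vertex is irregular with
probability at most $e^{-c_kd}$ for large $d$. This remains true when a bounded
number of its edges are prescribed to be present or absent.

\head{Proposition 1} Suppose that the ball of radius $k$ around $i$ is a tree
whose other vertices are $k$-regular, that $\|W_i\|\le C_0$, and that $a$ is
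$k$-typical for $W_i$. As $k\to\infty$, each moment of the spectral measure of
$M$ in the vector $\delta_i\otimes a$ tends to that of $\rho$, uniformly in all
other data.

\head{Proof of Proposition 1} We use formal series in $1/z$. For $e=\{i,j\}$
let $g_e$ be the matrix element in $\delta_j\otimes a_e$ of the resolvent of
the branch beyond $e$, with $e$ removed. The Schur complement formula gives
\begin{equation}\label{cavity}
\big((M-z)^{-1}\big)_{ii}=\Big(\sum_{e\ni i}\tau(g_e)\,a_ea_e^T-z\Big)^{-1}.
\end{equation}
Each coefficient of the right side involves only earlier coefficients of the
$g_e$. By induction on the order, these tend uniformly to those of $m$. Since
$\|\sum_e\epsilon_ea_ea_e^T\|\le C_0\max|\epsilon_e|$, we may replace
$\tau(g_e)$ by $\tau=\tau(m)$. The matrix element in $a$ then tends to
$\int\pi_t(dx)/(\tau x-z)=-\sigma/\tau=m$. \hfill$\square$

\medskip
The set $\cO$ comes from the $d$-dimensional space of vectors which are equal
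at all vertices. Let $\Pi$ be the projector on this space. Clearly $L\Pi=0$.

\head{Proposition 2} Assume \eqref{regime} and $M=A$. There is a probability
measure $\nu$ on $\supp\rho\cup\cO$, with an atom at $\lambda_*$ if $t>t_c$,
such that $\|\Pi f(A)\Pi-\Pi\int f\,d\nu\|\to0$ in probability for every
continuous $f$.

\head{Proof of Proposition 2} Let $G=(A-z)^{-1}$ with $z$ nonreal. Let $G_0$ be
the resolvent with the edge $e$ removed, $U=U_e$ and $\mathcal G=U^TG_0U$. Then
$GU=G_0U(1+B\mathcal G)^{-1}$, and $(1+B\mathcal G)^{-1}=1-BU^TGU$ is bounded.
Thus
\[
d+z\Tr\Pi G=\Tr\Pi GA=\sum_e\Tr\big[(1+B\mathcal G)^{-1}B\,U^T\Pi G_0U\big].
\]
By (A5), the mean of the sum is $(1+o(1))NZ/2$ times an average over a new edge
with a new vector. In that average $\mathcal G\to m$ in probability, by
Proposition 1 and because two random vertices are far apart.

For two independent uniform endpoints, each entry of $U^T\Pi G_0U$ has
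conditional mean $\Tr\Pi G_0/(Nd)$. Its mean square is $O(N^{-2})$, because
$\|\Pi U\|^2\le2/N$ and $\|\Pi G_0\|_2^2\le Cd$. By Cauchy-Schwarz, replacing
$\mathcal G$ by $m$ and allowing equal or adjacent endpoints changes the total
by $o(d)$. The entries of $(1+mB)^{-1}B$ add up to $2/(1+m)$. Therefore
\[
\frac1d\,\E\Tr\Pi G\longrightarrow\Big(\frac t{1+m}-z\Big)^{-1}
=\frac{m(1-m^2)}{1+tm-m^2}.
\]
Since $\|A\|\le2C_0$ with high probability, the limit is the Stieltjes
transform of a probability measure $\nu$. It has a pole outside $\supp\rho$
exactly when $m^2=1+tm$ and $z'(m)>0$. Given the first condition, the second
reads $t>1+m^2$. This holds only for the negative root and $t>t_c$, and then
$z(m)=\lambda_*$.

For a polynomial $f$, rotation invariance makes $\E\,\Pi f(A)\Pi$ a multiple of
$\Pi$. The multiple tends to $\int f\,d\nu$, since $\PP(\|A\|>2C_0)\le e^{-d/2}$
and the maximal degree has moments $d^{O(1)}$. Changing one edge changes
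$\Pi f(A)\Pi$ in norm by at most a polynomial in the maximal degree, divided by
$N$. The Efron-Stein inequality then bounds the total variance of the entries
by $d^{O(1)}/N\to0$. Polynomial approximation concludes the proof.
\hfill$\square$

\section{The limit of large space dimension, $(\log N)/d$ fixed}

The argument is divided as follows. Proposition 3 produces eigenvalues where
$I<\beta$. Proposition 4 bounds the probability of a deviation at one vertex,
and Proposition 5 shows that a cluster is never cheaper than one vertex.
Proposition 6 excludes approximate eigenvectors of bounded support where
$I>\beta$. Propositions 7 and 8 pass from bounded supports to the whole graph.

For a subtree $T$, let $M_T$ be the part of \eqref{M} with $e\in T$, and let
$W_i'$ be the part of $W_i$ with $e\notin T$. On the vertices of $T$ put
\[
H_T=M_T+\tau(m(\lambda))\bigoplus_{i\in T}W_i'-\lambda .
\]

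\head{Proposition 3} Let $\lambda$ lie in a gap, with $w(\lambda)\ne0$. Suppose
that the $(k+2)$-neighbourhood of $T$ is a tree of bounded vertices, all
$k$-regular outside $T$, and that $H_T$ has an eigenvalue of modulus at most
$\eps$. If $k\ge k(\eps)$, there is a unit vector $\psi$, supported within
distance $k$ of $T$, with $\|(M-\lambda)\psi\|\le C\eps$.

If $w>0$ and $b>S(w)$, these hypotheses hold for $T$ equal to the root of the
Poisson tree with probability at least $e^{-bd}$, for large $d$.

\head{Proof of Proposition 3} Let $M'$ be the matrix of the neighbourhood and
$z=\lambda+i\eps$. As in \eqref{cavity}, Proposition 1 shows that the
compression of $(M'-z)^{-1}$ to $T$ is the inverse of $H_T+O(\eps)$. Hence
$\|(M'-z)^{-1}v\|\ge c/\eps$ for some unit vector $v$ on $T$. Choose a
polynomial $p$ with $|p(x)(x-z)-1|\le\frac12$ on $[-2C_0,2C_0]$, and take
$k>\deg p$. Then $\psi=p(M')v$ satisfies $\|\psi\|\ge c/(2\eps)$ and
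$\|(M-z)\psi\|\le\frac32$. Normalizing it proves the first part.

For one vertex, $H_T=\tau(m)(W_i-w)$. Let $\alpha$ be optimal in \eqref{I}. The
root has degree $\lfloor\alpha d\rfloor$ with probability
$e^{-dh(\alpha)+o(d)}$. By (A1) and (A2), it is then bounded and $W_i$ has an
eigenvalue in a given neighbourhood of $w$ with probability at least
$e^{-dJ_\alpha(w)-o(d)}$. By (A4), the other vertices are regular with
conditional probability tending to one. \hfill$\square$

\medskip
In the next two propositions either $w>(1+\sqrt t)^2$ (case I), or $t<1$ and
$0<w<(1-\sqrt t)^2$ (case II). For numbers and for symmetric matrices,
\[
\preceq\quad\text{means}\quad\le\ \text{ in case I},\qquad
\ge\ \text{ in case II}.
\]
Suppose that a vertex $i$ has a positive label $y_e$ on each of its edges. We
say that it \emph{passes} if $K_i\preceq w\diag(y_e)$, and \emph{fails}
otherwise. A failing vertex still fails if edges are added to it.

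For $t\le\alpha<\alpha_w$ one has $\sigma_\alpha\preceq\sigma'_\alpha\preceq1$.
Put
\[
\Phi_w(\kappa)=w\kappa-\log\kappa+\alpha\log|1-\kappa|,\qquad
\Psi_w(\kappa)=\tfrac12\big[\Phi_w(\kappa)-\Phi_w(\sigma_\alpha(w))\big].
\]
The critical points of $\Phi_w$ are the roots of \eqref{roots}, so
$\partial_w\Psi_w(\kappa)=\frac12(\kappa-\sigma_\alpha(w))$. Between
$\sigma_\alpha$ and $1$ the maximum of $\Psi_w$ is
\begin{equation}\label{max}
\Psi_w(\sigma'_\alpha(w))=J_\alpha(w);
\end{equation}
indeed both sides vanish at the edge and have derivative
$\frac12(\sigma_\alpha'-\sigma_\alpha)$. Let $\Psi(\kappa)=\Psi_w(\kappa)$ for
$\sigma_\alpha\preceq\kappa\preceq\sigma'_\alpha$, and $\Psi(\kappa)=0$ for
$\kappa\preceq\sigma_\alpha$. Let $\varphi(x)=\frac12(x-1-\log x)$ for
$1\preceq x$, and $\varphi(x)=0$ otherwise.

\head{Proposition 4} Let a vertex have $k$ edges with fixed labels
$y_1,\dots,y_k$ and $n$ edges with label $1$, where
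$n/d\to\alpha\in[t,\alpha_w)$. For every positive
$\kappa\preceq\sigma'_\alpha(w)$,
\[
\PP(\text{the vertex fails})\le
\exp\Big(-d\Big[\Psi(\kappa)-\sum_{l=1}^k\varphi(\kappa/y_l)\Big]+o(d)\Big).
\]

\head{Proof of Proposition 4} We may assume $\sigma_\alpha(w)\preceq\kappa$.
Write the unit vectors as $g/|g|$, with $g$ Gaussian of covariance $1/d$.
Consider the event that $\kappa/y_l\preceq|g_l|^2$ for $l\le k$ and that the
other lengths are within $d^{-1/3}$ of one. It has probability
$\exp(-d\sum_l\varphi(\kappa/y_l)+o(d))$ and is independent of the directions.
On it, failure implies that the Gaussian vectors fail with the labels $\kappa$
($k$ times) and $1+o(1)$. It suffices to bound the probability of this Gaussian
failure by $e^{-d\Psi(\kappa)+o(d)}$.

Let $W$ be the sum of $gg^T$ over the last $n$ vectors. Let $\xi$ be its
largest eigenvalue in case I, and its least nonzero eigenvalue in case II. By
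(A1) we can assume that the spectral distribution of $W$ is close to
$\pi_\alpha$ and that the $|g_l|$ are bounded. The event that $\xi$ is within
$\eps$ of $w$, or beyond $w$, has an exponent tending to
$J_\alpha(w)\ge\Psi(\kappa)$ as $\eps\to0$. So we can also assume that it does
not occur.

By the Schur complement formula, failure now gives a unit vector
$v\in\mathbb R^k$ such that $g=\sum v_lg_l$ satisfies
\[
\kappa+o(1)\preceq g^T(w-W)^{-1}g .
\]
At the price of an arbitrarily small change of $\kappa$, we can take $v$ in a
fixed finite net. For fixed $v$, the vector $g$ is Gaussian of covariance
$1/d$ and independent of $W$. For $x$ between $\xi$ and $w$,
\[
\E_g\exp\Big(\frac d2(w-x)\,g^T(w-W)^{-1}g\Big)
=\Big(\frac{\det(w-W)}{\det(x-W)}\Big)^{1/2}.
\]
Markov's inequality thus gives the conditional exponent
$\frac12\int_x^w(\kappa-\sigma_\alpha(u))\,du=\Psi_w(\kappa)-\Psi_x(\kappa)$.

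Divide the range of $\xi$ into short intervals and use (A1). Up to arbitrarily
small errors, the total exponent is
$J_\alpha(\xi)+\Psi_w(\kappa)-\Psi_x(\kappa)$. If
$\sigma_\alpha(\xi)\preceq\kappa$, let $x$ approach $\xi$; then
$\Psi_\xi(\kappa)\le J_\alpha(\xi)$ by \eqref{max}. Otherwise choose $x$ with
$\sigma_\alpha(x)=\kappa$, so that $\Psi_x(\kappa)=0$. In both cases the
exponent is at least $\Psi_w(\kappa)$. \hfill$\square$

\head{Proposition 5} Let $T$ be a fixed finite tree, each edge of which has at
its two ends labels $y,y'$ with $yy'=\sigma_t(w)$. Give the vertices
independent Poisson$(Z)$ numbers of further pendant edges with label $1$, and
possibly one more each. Then all vertices of $T$ fail with probability at most
$e^{-dS(w)+o(d)}$.

\head{Proof of Proposition 5} For $\alpha\ge t$, the largest number of further
edges is at least $\alpha d$ with probability at most $e^{-dh(\alpha)+o(d)}$.
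Adding edges preserves failure. It is therefore enough to prove the exponent
$J=J_\alpha(w)$ when every vertex has $\lfloor\alpha d\rfloor$ further edges,
with $t\le\alpha<\alpha_w$. The failures are independent by (A4).

Let $\zeta(u)=w-\alpha/(1-u)$, so that $u\Phi_w'(u)=u\zeta(u)-1$. Equip the
plane with the measure $du\,ds/(2u)$ and consider the region
\[
\mathcal D=\{(u,s):\ \sigma_\alpha\preceq u\preceq\sigma'_\alpha,\
1\preceq s\preceq u\zeta(u)\}.
\]
Its measure is $J$, and its part $u\preceq\kappa$ has measure $\Psi(\kappa)$.
The region $\{1\preceq s\preceq u/y,\ u\preceq\kappa\}$ has measure
$\varphi(\kappa/y)$.

Since $\zeta$ is decreasing, the set of positive $u\preceq\sigma'_\alpha$ with
$1/y\preceq\zeta(u)$ has the form $\{u\preceq\kappa(y)\}$. If it is empty,
choose $\kappa(y)$ so that $\Psi$ and $\varphi$ both vanish. Subtracting the two
regions, we find that
\[
\ell(y):=J-\Psi(\kappa(y))+\varphi(\kappa(y)/y)
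\]
is the measure of $\mathcal D_y=\mathcal D\cap\{sy\preceq u\}$.

The endpoints of the section of $\mathcal D$ at height $s$ solve
$wu^2-(w-\alpha+s)u+s=0$, so their product is $s/w$. Hence
$(u,s)\mapsto(s/(wu),s)$ preserves $\mathcal D$ and the measure. It maps
$\mathcal D_y$ into $\{u\preceq1/(wy)\}$. On an edge of $T$ we have
$1\preceq1/\sigma'_t=wyy'$, so $1/(wy)\preceq y'\preceq sy'$. The image of
$\mathcal D_y$ thus meets $\mathcal D_{y'}$ in a null set, and
\begin{equation}\label{two}
\ell(y)+\ell(y')\le J .
\end{equation}

At a vertex with labels $y_1,\dots,y_k$, apply Proposition 4 with the first of
the $\kappa(y_l)$ in the order $\preceq$ (and with $\kappa=\sigma'_\alpha$ if
$k=0$). Since $\varphi(\kappa/y_l)\le\varphi(\kappa(y_l)/y_l)\le\ell(y_l)$, the
exponent is at least $J-\sum_l\ell(y_l)$. If $T$ has $r$ vertices, \eqref{two}
shows that the exponents add up to at least $rJ-(r-1)J=J$. \hfill$\square$

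\medskip
Given $\lambda_0$, $\eta$ and $R$, call a vertex \emph{resonant} if some $\psi$
supported within distance $R$ of it satisfies
$\|(M-\lambda_0)\psi\|<\eta\|\psi\|$.

\head{Proposition 6} Let $\lambda_0$ lie in a gap (I)--(III) and let
$b<I(\lambda_0)$. There is $\eta>0$ such that, for every fixed $R$ and large
$d$, the root of the Poisson tree is resonant with probability at most
$e^{-bd}$. Under \eqref{regime}, a given vertex of $\GG$ is resonant with
probability at most
\begin{equation}\label{res}
2e^{-bd}+d^{O(1)}\big(e^{-cd}N^{-1}+N^{-2}\big).
\end{equation}

\head{Proof of the first part of Proposition 6} Choose $\lambda$ in the same
gap, strictly nearer to the edge than $\lambda_0$, with $I(\lambda)>b$. Let
$w,\sigma$ be its parameters. We may assume that the ball $\mathcal B$ of
radius $R+1$ consists of bounded vertices. Orient the edges toward the root.

\emph{Gaps (I) and (II).} Let $\sigma_0=\sigma^{(n-1)/n}$, with $n$ a large
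fixed integer. An edge of \emph{level} $j\in\{0,\dots,n-1\}$ has the label
$\sigma^{(n-1-j)/n}$ at its tail and $\sigma^{j/n}$ at its head. We first show
that the root is not resonant if levels can be chosen so that all vertices of
$\mathcal B$ pass. Let $\psi$ be supported within distance $R$ of the root.

In (I), passing means $\sum_{e\ni i}y_e^{-1}a_ea_e^T\le w$. For the two labels
of an edge and real $u,u'$,
\[
2|uu'|\le\sqrt{\sigma_0}\Big(\frac{u^2}y+\frac{u'^2}{y'}\Big),\qquad
(u-u')^2\le(y+y')\Big(\frac{u^2}y+\frac{u'^2}{y'}\Big),\qquad
y+y'\le1+\sigma_0 .
\]
Hence $|\psi^TA\psi|\le w\sqrt{\sigma_0}\|\psi\|^2$ and
$\psi^TL\psi\le w(1+\sigma_0)\|\psi\|^2$. For large $n$ the relevant constant
is close to $|\lambda|<|\lambda_0|$, which suffices.

In (II), let $(V\psi)_{i,e}=a_e\cdot\psi_i$, and let $\iota$ exchange the two
ends of each edge. Then $A=V^T\iota V$ and $VV^T=K:=\bigoplus K_i$. For
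$f=\iota V\psi$ we have $V(A-\lambda_0)\psi=(K-\lambda_0\iota)f$. As the labels
are at least one,
\[
f^T(K-\lambda_0\iota)f\ge\big(w-|\lambda_0|/\sqrt{\sigma_0}\big)\|f\|^2,
\]
with a positive constant for large $n$. So
$\|f\|\le C\|(A-\lambda_0)\psi\|$. Since
$\lambda_0\psi=V^Tf-(A-\lambda_0)\psi$, the same kind of bound holds for
$\|\psi\|$. In both cases $\eta$ does not depend on $R$.

We now choose the levels. The edges entering $\mathcal B$ from outside get
level $0$. Moving toward the root, each vertex gives its outgoing edge the
least level at which it passes. Suppose that this stops at a vertex $v$,
because no level works or because $v$ is the root and fails. Let $T$ consist of
$v$ and the descendants joined to it by edges of positive level.

The vertex $v$ fails with label $1$ on all its edges outside $T$. Any other
vertex of $T$, with outgoing edge of level $j$, fails with the tail label
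$\sigma^{(n-j)/n}$ of level $j-1$. Its product with the head label
$\sigma^{j/n}$ is $\sigma$. Thus $T$ realizes the event of Proposition 5.

Call a vertex \emph{defective} if it fails with label $\sigma_0$ on some edge
and label $1$ on the others. Since $a^T(w-W)^{-1}a$ concentrates at $\sigma$,
this has probability at most $e^{-cd}$ by (A1)--(A3). Every leaf of $T$ other
than $v$ is defective. The ball contains $s$ defective vertices with
probability at most $d^{O(1)}e^{-csd}$, which is negligible for a large fixed
$s$. Otherwise $T$ has bounded size. There are then finitely many shapes and
labellings, and summing over positions by (A5) gives a factor $d^{O(1)}$.
Proposition 5 now gives the result.

\emph{Gap (III).} Choose $\sigma_0\in(-1,\sigma)$ with
$w(1+\sigma_0)>\lambda_0$. A vertex now passes if
$\sum y_e^{-1}a_ea_e^T\ge w$. Defective vertices, defined as before, again have
probability at most $e^{-cd}$. For real $u,u'$,
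\[
(u-u')^2-(1+\sigma_0)\big(u^2/\sigma_0+u'^2\big)=-(u+\sigma_0u')^2/\sigma_0\ge0 .
\]
Delete the edges on the paths from the root to the defective vertices, which
can only decrease $L$. Give each remaining edge the labels $\sigma_0$ at the
tail and $1$ at the head. If all vertices pass, then
$\psi^TL\psi\ge w(1+\sigma_0)\|\psi\|^2$. Otherwise, apart from the negligible
event above, some $W_i$ with a bounded number of terms removed has an
eigenvalue below $w$. By (A1), (A2), (A5) and monotonicity in the degree, this
has probability at most $e^{-dS(w)+o(d)}$.

\head{Proof of the second part of Proposition 6} Consider the edges meeting
$\mathcal B$. If they form a tree, use (A4). They contain two cycles with
probability $d^{O(1)}N^{-2}$. If there is exactly one cycle, orient the edges
along it and toward it, so that every vertex has one outgoing edge. With the
labels $\sigma_0$ at tails and $1$ at heads, all vertices pass unless one is
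defective. A union bound over the cycle, the defective vertex and the paths
joining them to the centre gives $d^{O(1)}e^{-cd}N^{-1}$. \hfill$\square$

\head{Proposition 7} Given $\lambda_0,\eta,C_0$, there are $R$ and $c>0$ with
the following properties.
\begin{itemize}
\item[(a)] Let $\psi$ be supported on nonresonant vertices. Suppose that the
$1$-neighbourhood of its support consists of bounded vertices and has at most
one cycle in each component. Then
$\|(M-\lambda_0)\psi\|\ge\frac\eta2\|\psi\|$.
\item[(b)] Let all vertices be bounded and nonresonant, and let $P$ be the
spectral projector of $M$ on
$\Delta=[\lambda_0-\frac\eta4,\lambda_0+\frac\eta4]$. If the $r$-neighbourhood
of a vertex set $\cX$ has at most one cycle in each component, then
$\|1_\cX P\|\le2e^{-cr}$.
\end{itemize}

\head{Proof of Proposition 7} (a) It suffices to treat one component. Divide it
into layers according to the distance from a fixed vertex. Take functions
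$\chi_s$ of the layer, each $C/l$-Lipschitz and supported on $2l+1$ consecutive
layers, with bounded overlap and $\sum\chi_s^2=1$. Splitting $M$ into the parts
which change the layer by $-1,0,1$ gives
$\sum_s\|[M,\chi_s]\psi\|^2\le Cl^{-2}\|\psi\|^2$.

The component is a breadth-first tree plus at most one edge. So a union of
$2l+3$ consecutive layers has components of diameter at most $R:=8l+9$. The
corresponding pieces of $\chi_s\psi$ have images under $M-\lambda_0$ with
disjoint supports. Hence
$\|(M-\lambda_0)\chi_s\psi\|\ge\eta\|\chi_s\psi\|$. Summing the squares gives
$\eta\|\psi\|\le\|(M-\lambda_0)\psi\|+Cl^{-1}\|\psi\|$, and we take $l$ large.

(b) Let $\cX_s$ be the $s$-neighbourhood of $\cX$ and
$\theta_s=\|1_{\cX_s}P\|$. Let $\chi$ equal one on $\cX_s$ and decrease
linearly to zero in $l$ steps, where $s+l+1\le r$. If $\psi$ is a unit vector
in the range of $P$, then $(M-\lambda_0)\psi$ lies in that range and has norm
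at most $\eta/4$. By (a),
\[
\tfrac\eta2\|\chi\psi\|\le\|\chi(M-\lambda_0)\psi\|+\|[M,\chi]\psi\|
\le\big(\tfrac\eta4+Cl^{-1}\big)\theta_{s+l+1}.
\]
For large $l$ this gives $\theta_s\le\frac34\theta_{s+l+1}$, which we iterate.
\hfill$\square$

\head{Proposition 8} Assume \eqref{regime} and
$\lambda_0\notin\supp\rho\cup\cO$. Suppose that, for some $\eta>0$ and
$b>\beta$, the bound \eqref{res} holds for every $R$. Then, for some $\eps>0$,
with high probability $M$ has no eigenvalue within $\eps$ of $\lambda_0$.

\head{Proof of Proposition 8} Decrease $\eta$ until it is less than the
distance from $\lambda_0$ to $\supp\rho\cup\cO$. Take $R,\Delta,P$ from
Proposition 7 and put $m=m(\lambda_0)$. For small $\eps$ define
\[
f(x)=e^{d^2(\eps-|x-\lambda_0|)},\qquad
F=\frac{f(M)^2}{1+\|f(M)\|_2^2},\qquad\Theta=\Tr F\in[0,1].
\]
An eigenvalue within $\eps$ of $\lambda_0$ forces $\Theta\ge\frac12$, so it
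suffices to prove $\E\Theta\to0$. We do this by evaluating $\E\Tr MF$ in two
ways. The constants in $O(\eps)$ will not depend on $\eps$. Eigenvalues at
distance more than $2\eps$ from $\lambda_0$ give errors $O(\vartheta)$, where
$\vartheta=e^{-\eps d^2/2}$ is smaller than any power of $1/N$.

\emph{Step 1: a good event.} Fix $k$ large, depending on $\eps$. Let $\cX$ be
the set of vertices whose ball of radius $k+1$ contains a cycle or a
$k$-irregular vertex. Then $|\cX|/N\to0$ in probability.

With high probability all vertices are bounded, and none is resonant in $\GG$
or in any graph $\GG-e$. For the last assertion only edges within distance $R$
of the vertex matter, and by (A5) summing over them multiplies \eqref{res} by
$d^{O(1)}$. By (A4), Proposition 7(b) with $r=c\log N/\log d$, and
\eqref{regime}, in all these graphs
\begin{equation}\label{deloc}
\|1_{\{i\}}P\|\le\tfrac12d^{-3}\qquad\text{for every }i .
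\end{equation}

Fix an integer $s>(\beta+1)/c_k$. For any fixed $r'$, the probability that some
ball of radius $r'$ contains $s$ pairwise nonadjacent irregular vertices is at
most $Nd^{O(1)}e^{-sc_kd}\to0$. Indeed, once paths joining them are prescribed,
these vertices depend on disjoint sets of edges. Such a ball also contains at
most one cycle. So its irregular vertices and short cycles are covered by $s$
balls of radius $O(k)$. Taking $r'$ large compared with $s(k+r)$, we see that
for fixed $r$ the components of the $r$-neighbourhood of $\cX$ have bounded
diameter, and hence at most one cycle. Proposition 7(b) gives
\begin{equation}\label{mass}
\|1_{\cX_1}P\|^2\le\eps,\qquad\text{so that}\qquad
\Tr1_{\cX_1}F\le\eps\Theta+O(\vartheta).
\end{equation}
Let $\Omega$ be the event that all these properties hold and $|\cX|\le\eps N$.
Then $\PP(\Omega)\to1$.

\emph{Step 2: adding one edge.} Let $M=M_0+UBU^T$, where $M_0$ is the matrix
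without the edge. Let $E(x)$ and $E_0(y)$ be the eigenprojectors of $M$ and
$M_0$, and let $\nu_0(y)=U^TE_0(y)U$. Call the pair $(M_0,U)$ \emph{good} if
\[
\sum_{y\in\Delta}\Tr\nu_0(y)\le d^{-6},\qquad
\Big\|\sum_{y\notin\Delta}\frac{\nu_0(y)}{y-\lambda_0}-m\Big\|\le\eps .
\]
From $(x-y)E(x)E_0(y)=E(x)UBU^TE_0(y)$ we obtain
\[
f(M)U-f(M_0)U=\sum_xE(x)UB\,Y(x),\qquad
Y(x)=\sum_{y\neq x}\frac{f(x)-f(y)}{x-y}\,\nu_0(y).
\]
The divided difference is at most $d^2\max(f(x),f(y))$ in modulus. For a good
pair, the terms $y\notin\Delta$ contribute $(-m+O(\eps))f(x)+O(\vartheta)$ to
$Y(x)$. By Cauchy-Schwarz, the terms $y\in\Delta$ contribute at most
$d^{-4}f(x)+d^{-1}\|f(M_0)U\|_2$ in norm. Different $x$ give orthogonal terms,
and $1+mB$ is invertible. For small $\eps$ and large $d$ it follows that
\[
f(M)U=f(M_0)U(1+mB)^{-1}+O(\eps)\|f(M_0)U\|_2+O(\vartheta).
\]
The same identity for the eigenprojectors gives
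\[
\|f(M)-f(M_0)\|_2\le Cd^2\big(\|f(M)U\|_2+\|f(M_0)U\|_2\big)
\le Cd^{-1}\|f(M_0)\|_2+o(1).
\]
So the denominators of $F$ and of its analogue $F_0$ for $M_0$ have ratio
$1+o(1)$. With $\widehat B=B(1+mB)^{-2}$, every good pair satisfies
\begin{equation}\label{edge}
\Tr BU^TFU=\Tr\widehat BU^TF_0U+O(\eps)\Tr U^TF_0U+O(\vartheta).
\end{equation}

\emph{Step 3: the pairs which are not good.} First let the edge belong to
$\GG$. On $\Omega$, if its endpoints are outside $\cX$, the pair is good by
\eqref{deloc}, Proposition 1 and polynomial approximation. Here the
off-diagonal entries of the first $k$ moments of $\nu_0$ vanish, because the
endpoints are far apart once the edge is removed. The other edges contribute at
most $C\Tr1_{\cX_1}F$ to $\sum_e|\Tr BU_e^TFU_e|$. Off $\Omega$ this sum is at
most $2\max\|W_i\|$, whose integral over $\Omega^c$ tends to zero.

Next let an edge $\{i,j\}$ with an independent vector $a$ be added to $\GG$.
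Consider
\[
\frac Z{N-Z}\sum_{\{i,j\}\notin\GG}\E_a\big(a^TF_{ii}a+a^TF_{jj}a\big)\le C\Theta .
\]
On $\Omega$ the pair is good if $i,j\notin\cX$, their distance exceeds $k$, and
$a$ is $k$-typical for $W_i$ and $W_j$. In the sum of the $a^TF_{ii}a$, the
terms with $i\in\cX$ give at most $C\Tr1_\cX F$. Those with $j\in\cX$ or $j$
near $i$ give at most $C\eps\Theta$. Those with $a$ atypical give at most
$de^{-cd}$, by (A3).

By \eqref{mass}, in both sums the pairs which are not good contribute
$O(\eps)\E\Theta+o(1)$ in the mean.

\emph{Step 4: conclusion.} Sum \eqref{edge} over the good edges, apply (A5),
and restore the other pairs by Step 3. Since $\E\,aa^T=1/d$,
\[
\E\Tr MF=t\widehat B_{11}\,\E\Theta+t\widehat B_{12}\,\E\Tr\Pi F
+O(\eps)\E\Theta+o(1).
\]
The left side is $(\lambda_0+O(\eps))\E\Theta+o(1)$. We have $\E\Tr\Pi F\to0$,
by Proposition 2 for $A$ and by $L\Pi=0$ for $L$. Differentiating \eqref{zm}
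gives $t\widehat B_{11}=\frac t2\Tr\widehat B=\lambda_0+mz'(m)$. Therefore
\[
|m\,z'(m)|\;\E\Theta\le C\eps\,\E\Theta+o(1).
\]
As $mz'(m)\ne0$, a small $\eps$ gives $\E\Theta\to0$. \hfill$\square$

\head{Proof of Theorem 2} With high probability $\|M\|\le2C_0$. By
Propositions 6 and 8 and compactness, with high probability the spectrum lies
in any given neighbourhood of the stated limit.

Conversely, each point of $\supp\rho$ is approached by eigenvalues, by
Proposition 1 at a fixed vertex with an independent vector. The same holds for
$\cO$, by Proposition 2 or $L\Pi=0$. It holds for the points with
$I(\lambda)<\beta$ by Proposition 3 and the last part of (A4). The points with
$I(\lambda)=\beta$ are limits of these, by strict monotonicity.
\hfill$\square$

\head{Proof of Theorem 1} For fixed $d$ and $N\to\infty$, the graph converges
locally to the Poisson tree. Let $\lambda$ be interior to $\Delta$ and
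$b>I(\lambda)$. By Proposition 3, a mean fraction at least $e^{-bd}$ of the
vertices carry an approximate eigenvector with error $C\eps$. Their
neighbourhoods consist of bounded vertices, so we can keep a fraction
$d^{-O(1)}$ of them with disjoint neighbourhoods. On the span of these vectors
$\|(M-\lambda)\psi\|\le C\eps\|\psi\|$. For small $\eps$ this gives
$\rho_d(\Delta)\ge d^{-O(1)}e^{-bd}$.

For the upper bound let $\lambda_0\in\Delta$ and $b<I(\lambda_0)$. Take
$\eta,R$ from Propositions 6 and 7. Let $\Lambda$ be the set of nonresonant
vertices which are bounded together with their neighbours. Its complement has
limiting mean density at most $2e^{-bd}$. The compression $H$ of
$(M-\lambda_0)^2$ to $\Lambda$ is bounded.

For a real polynomial $p$, Proposition 7(a) applies to the columns of $p(H)$,
except the $o(N)$ which lie near a short cycle. Hence
$\E\Tr p(H)^2(H-\eta^2/4)\ge-o(N)$. By polynomial approximation, $H$ has on
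average $o(N)$ eigenvalues below $\eta^2/5$. By interlacing,
$\rho_d((\lambda_0-\eta/3,\lambda_0+\eta/3))\le2e^{-bd}$. Finitely many such
intervals cover $\Delta$. \hfill$\square$

\section{Conclusions}

The effective medium and Marchenko-Pastur laws describe the entire spectrum,
apart from the point in $\cO$, when $(\log N)/d$ tends to a limit below
$\beta_c(t)$. Above this threshold, intervals of outliers grow from the edges.
In the gaps (I)--(III) the single defect approximation is exact at the
exponential scale, provided both the degree of the defect and the directions of
its edges are optimized.

Two limitations remain. In the gap (IV) the threshold is given by a variational
problem, not in closed form. Also, the proof needs large tree-like
neighbourhoods, and does not cover $\log N=O((\log d)^2)$.

\appendix
\section{Estimates on Wishart matrices and on the graph}

\head{(A1)} Let $X$ be a $d\times n$ matrix of independent centred Gaussians of
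variance $1/d$, with $n/d\to\alpha>0$. The following facts are classical; see
\cite{AGZ,GNR}. The spectral distribution of $XX^T$ lies outside a given weak
neighbourhood of $\pi_\alpha$ with probability at most $e^{-cd^2}$. The largest
eigenvalue, and for $\alpha\ne1$ the least nonzero one, satisfy large deviation
principles with speed $d$. The rate is $J_\alpha$ on the outer side of the
corresponding edge and infinite on the inner side. Also
$\PP(\|X\|>1+\sqrt{n/d}+u)\le e^{-du^2/2}$.

\head{(A2)} At speed $d$, these estimates also hold for uniform unit columns.
The same is true of estimates for any function of $XX^T$ which is uniformly
continuous in norm on the event considered. For upper bounds, note that the
lengths of the Gaussian columns are independent of their directions, and are
all $1+o(1)$ with high probability.

For lower bounds, condition on $XX^T$. At negligible cost we may assume that
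its norm is bounded and its trace is $n+o(n)$. The conditional law of $X^TX$ is
orthogonally invariant. By (A3), all lengths are then $1+o(1)$ with conditional
probability tending to one. Normalizing the columns thus changes $XX^T$ by
$o(1)$ in norm.

\head{(A3)} For a uniform unit vector $a$ and $\|H\|\le1$, concentration on the
sphere gives
\[
\PP(|a^THa-d^{-1}\Tr H|>\eps)\le2e^{-c\eps^2d}.
\]

\head{(A4)} On a given tree the matrices $K_i$ are independent. Indeed, by
rotation invariance, the conditional law of $K_i$ given the vector on the edge
toward the root does not depend on that vector.

Assume \eqref{regime}. A ball of fixed radius with bounded vertices has
$d^{O(1)}$ vertices. So each tree shape of it has $1+d^{O(1)}/N$ times its
probability in the Poisson tree. Counting subgraphs shows that such a ball
contains one cycle with probability $d^{O(1)}/N$, and two with probability
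$d^{O(1)}/N^2$. For small $c$, the same count shows that with high probability
no ball of radius $c\log N/\log d$ contains two cycles.

Consider a property of a ball of fixed radius which requires it to be a tree of
bounded vertices, and which has probability at least $e^{-bd}$ with $b<\beta$.
Then with high probability some ball has this property. This follows from
Chebyshev's inequality, since disjoint balls are independent up to a factor
$1+o(1)$ and each such ball meets at most $d^{O(1)}$ others.

\head{(A5)} For a function $H$ of the graph with its vectors, and an
independent uniform vector $a$,
\[
\E\sum_{e\in\GG}H(\GG-e,e,a_e)=\frac Z{N-Z}\,\E\sum_{e\notin\GG}H(\GG,e,a).
\]
In the Poisson tree, the mean of a sum over the embeddings of a rooted tree
with $r$ edges is $Z^r$ times the mean for that tree, with independent Poisson
trees attached to its vertices (Mecke's formula).

\section{The lower gap of the Laplacian for $t<2$}

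On $(0,\lambda_-]$ one has $m<-\frac12$. Let $w=\lambda(1+m)\neq0$. If $w>0$,
we are in case II of Proposition 4, and $\alpha_w$, $S(w)$ are defined as in
the gap (II). If $w<0$, put $\alpha_w=J_\alpha(w)=S(w)=\infty$. For
$t\le\alpha<\alpha_w$ let
\[
q_\alpha=w\sigma_\alpha(w)\in(0,1),\qquad q'_\alpha=\max(0,w\sigma'_\alpha(w)).
\]
Note that $q_t=\lambda-w>\lambda/2$. For $q'_\alpha<q\le q_\alpha$ define
\[
\mathcal E_\alpha(q)=\tfrac12\big[\Xi(q)-\Xi(q_\alpha)\big],\qquad
\Xi(q)=-\frac wq-\alpha\log(1-q)+(\alpha-1)\log q .
\]
This function decreases in $q$. For $q\le q'_\alpha$ we set it equal to
$\infty$.

A \emph{configuration} is a finite tree $T$ with at least one edge, and a
triple $(\alpha_i,q_i,\Gamma_i)$ at each vertex. Here $\alpha_i,q_i$ are as
above, and $\Gamma_i$ is a positive definite matrix with unit diagonal, indexed
by the edges of $T$ at $i$. Extending the $\Gamma_i$ by zero, we regard
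$\sum_iq_i\Gamma_i$ as a matrix indexed by the edges of $T$. Define
\begin{equation}\label{var}
I(\lambda)=\min\Big\{S(w),\ \inf_{\lambda_{\min}(\sum q_i\Gamma_i)\le\lambda}\
\sum_{i\in T}\Big[h(\alpha_i)+\mathcal E_{\alpha_i}(q_i)
-\tfrac12\log\det\Gamma_i\Big]\Big\}.
\end{equation}
The last term in the sum is the large deviation rate of the Gram matrix of $k$
uniform unit vectors, whose density is proportional to
$(\det\Gamma)^{(d-k-1)/2}$. The middle term has the following meaning.

\head{Proposition 9} Let $W$ and $K$ be formed from $n$ uniform unit vectors,
with $n/d\to\alpha\in[t,\alpha_w)$. Let $Q=w\,a^T(w-W)^{-1}a$ for a fixed unit
vector $a$, and let $\Omega_C=\{w+1/C\le K\le C\}$. If $q\le q_\alpha$ and
$b<\min(\mathcal E_\alpha(q),J_\alpha(w))$, then for large $C$ and $d$
\[
\PP(\Omega_C^c\text{ or }Q\le q)\le e^{-bd}.
\]
If $q'_\alpha<q\le q_\alpha$, then for large $C$ and every $\eps>0$
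\[
\PP(\Omega_C,\ |Q-q|<\eps)\ge e^{-d\mathcal E_\alpha(q)-o(d)}.
\]

\head{Proof of Proposition 9} The event $\Omega_C^c$ is controlled by (A1) and
(A2). If $w<0$ then $Q>0$. If $w>0$, on $\Omega_C$ the inequality
$Q<q'_\alpha$ means failure with the label $\sigma'_\alpha$ on $a$, which has
exponent at least $J_\alpha(w)$ by Proposition 4. It remains to treat
$q>q'_\alpha$, and by (A2) we may use a Gaussian matrix $X$.

Let $x$ be its row along $a$, let $X'$ consist of the other rows, and let
$K'=X'^TX'\le K$. Consider the event that $w+1/C\le K'\le C$ and that
$d^{-1}\log\det(K'-w)$ is close to its typical value. Its complement is again
controlled by (A1). On this event $Q=1/(1+s)$, where $s=|\phi|^2$ and
$\phi=(K'-w)^{-1/2}x$. Given $X'$, the density of $\phi$ is
\[
(d/2\pi)^{n/2}\det(K'-w)^{1/2}\exp\big(-\tfrac d2\,\phi^T(K'-w)\phi\big).
\]
Integrate over $X'$. Up to a constant and an arbitrarily small exponential
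error, the density of $s$ on our event is
\[
s^{n/2-1}e^{dws/2}(1+s)^{-(d-1)/2}\,p(s).
\]
Here $p(s)\le1$ is the probability of the event when the variance of the rows
of $X'$ in one direction is multiplied by $q=1/(1+s)$.

For $q>q'_\alpha$ and large $C$ we have $p(s)\to1$. For $w>0$ this follows from
the Schur complement formula, which requires only $q\sigma_\alpha(w)>1$; for
$w<0$ the lower bound on $K'$ is automatic. The remaining factor has exponent
$\frac12\Xi(q)$ plus a constant. The constant is fixed by the fact that
$Q\to q_\alpha$ in probability. \hfill$\square$

\head{Proof of Theorem 3} \emph{Absence of eigenvalues.} Let
$\beta<b<I(\lambda)$ and $0<\lambda_0<\lambda-3\eps$, with $\eps$ small. By
Proposition 8 it suffices to extend Proposition 6 to $\lambda_0$.

We use real labels $c_e$, and say that $i$ passes if $K_i\ge\diag(c_e)$. The
head labels run from $w$ to $q_t-3\eps$ in steps of at most $\eps$. The two
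labels of an edge add up to $\lambda-3\eps$. Write $L=D^TD$, with
$(D\psi)_e=a_e\cdot(\psi_i-\psi_j)$. If all vertices of $\mathcal B$ pass, then
$DD^T\ge\lambda-3\eps$ on the edges inside $\mathcal B$. Since
$D(L-\lambda_0)=(DD^T-\lambda_0)D$, the root is not resonant, as in the
gap (II).

Defective vertices, now with the labels $q_t-3\eps$ and $w$, have probability
at most $e^{-cd}$. The construction of $T$ and the treatment of cycles are
unchanged. We are left with a tree $T$ of bounded size in which every vertex
fails. Its outside edges have label $w$, and on each of its own edges the
labels add up to at most $\lambda-2\eps$. If $T$ is one vertex, the exponent is
at least $S(w)$.

Otherwise let $\Gamma$ be the Gram matrix of the edges of $T$ at a vertex, and
form $W$ from its other edges. On $\Omega_C$, failure gives a unit vector $f$
in a fixed finite net with
\[
Q\,f^T\Gamma f\le\sum c_ef_e^2+\eps/2,
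\]
where $Q$ is taken in the direction of $\sum f_ea_e$. By rotation invariance,
$Q$ is independent of $\Gamma$. Divide the ranges of the degree, of $Q$ and of
$\Gamma$ into small cells and use Proposition 9. Degrees below $td$ may be
raised, and values $Q>q_\alpha$ may be lowered.

It follows that the exponent is at least $S(w)$, or at least the infimum of the
sum in \eqref{var} over the configurations with this property: at each vertex
$i$ some $f_i\neq0$ satisfies
$q_if_i^T\Gamma_if_i\le\sum_e(c_{i,e}+\eps)f_{i,e}^2$.

Such a configuration is admissible in \eqref{var}. To see this, draw an arrow
out of $i$ along $e$ when $f_{i,e}\ne0$, and take a strongly connected
component with no outgoing arrow. It is a subtree, and each of its $f_i$ is
supported exactly on the edges of that subtree at $i$. We can rescale these
$f_i$ to agree on common edges. The resulting vector $f$ satisfies
$f^T(\sum q_i\Gamma_i)f\le\lambda|f|^2$. So the exponent is at least
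$I(\lambda)$, as required.

\emph{Presence of eigenvalues.} If $S(w)<\beta$, use Proposition 3 and (A4).
Otherwise take an admissible configuration of cost less than $\beta$. Move each
$\Gamma_i$ linearly to the identity, then $q_i$ to $q_{\alpha_i}$, and then
$\alpha_i$ to $t$, keeping $q_i=q_{\alpha_i}$. The cost does not increase. At
the end $\sum q_i\Gamma_i=2q_t>\lambda$. So at some stage
$(\sum q_i\Gamma_i)f=\lambda f$ with $f\neq0$.

Realize this configuration in the Poisson tree. Put
$u_i=\sum_{e\ni i}f_ea_e$ and $R_i=w(w-W_i')^{-1}$. We require
$\lfloor\alpha_id\rfloor$ further edges at $i$, the event $\Omega_C$ for them,
a Gram matrix within $\eps$ of $\Gamma_i$, and $|Q-q_i|<\eps$ in the direction
of $u_i$ when $u_i\ne0$. By Proposition 9 and (A4), this has probability at
least $e^{-bd}$ for some $b<\beta$.

The part of $R_iu_i$ orthogonal to $u_i$ is bounded and has a uniformly
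distributed direction. So, with conditional probability tending to one,
$a_e\cdot R_iu_i=q_i(\Gamma_if)_e+O(\eps)$ for the edges $e$ of $T$ at $i$, and
the surrounding vertices are regular. Let $\psi_i=\pm R_iu_i$, with signs
alternating along $T$. Then $\|\psi\|\ge c$. Since
$\tau(m)W_i'-\lambda=-\lambda R_i^{-1}$,
\[
\pm(H_T\psi)_i=-\lambda u_i+\sum_{e=\{i,j\}\in T}a_e
\big(a_e\cdot R_iu_i+a_e\cdot R_ju_j\big)=O(\eps).
\]
Proposition 3 and (A4) give an eigenvalue within $C\eps$ of $\lambda$, with
high probability.

\emph{The infimum of $I$.} The two statements just proved hold for every
$\beta$, so $I$ is nonincreasing. In an admissible configuration some vertex
has $q_i\gamma\le\lambda/2$, where $\gamma=\lambda_{\min}(\Gamma_i)$. Since
$\Gamma_i$ has unit diagonal, $-\log\det\Gamma_i\ge\gamma-1-\log\gamma$. On
$[\lambda_-/2,\lambda_-]$ the difference $q_t-\lambda/2$ is bounded below by a
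positive constant. So $(\alpha_i,q_i,\gamma)$ stays away from $(t,q_t,1)$, and
by continuity the cost is bounded below by a positive constant. The same is
true of $S(w)$. Hence $\inf I>0$.

Finally, take a long path with $\alpha_i=t$, $q_i=q_t$, and off-diagonal
entries of the $\Gamma_i$ close to $-1$. The constant vector then has
arbitrarily small Rayleigh quotient, so $I$ is finite. \hfill$\square$

\head{Remark} For $\frac12\le t<2$ one has $w<0$ throughout this gap, and no
$W_i$ can have the eigenvalue $w$. The single defect approximation then
predicts no outliers in the gap at any $\beta$. Theorem 3 shows that this
prediction is false.

\end{document}
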